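\documentclass[twocolumn,showpacs,prl]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Acoustic Attenuation below the Boson Peak: Resonant and Rayleigh Scattering Add Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The low-frequency Brillouin line is obtained exactly for a three-dimensional harmonic solid containing independent quasi-local vibrations, at finite concentration and finite coupling. It is a Lorentzian whose width is the sum of two $\Omega^4$ terms: the resonant absorption of the soft-potential model, and a Rayleigh term fixed by the variance of the static compliance. The first cannot occur without the second, and is not determined by that variance. Both occur in a stable medium with elastic disorder only.
\end{abstract}

\pacs{63.50.+x, 78.35.+c, 81.05.Kf}

\maketitle

Glasses show two related anomalies near one THz. Their vibrational density of states exceeds the Debye value, forming the boson peak, and the full width $\Gamma$ of sound waves of frequency $\Omega$ grows as $\Omega^4$ below that peak. Two explanations compete. In {\em harmonic random matrix} (HRM) models, sound is Rayleigh scattered by random elastic constants. In models with {\em quasi-local vibrations} (QLVs), it is resonantly absorbed by soft oscillators. Ruffl\'e {\em et al.} \cite{Ruf08} confronted both with experiment and concluded in favor of QLVs, taking the golden-rule absorption as the leading part of $\Gamma$. Whether the contributions with and without QLVs can be cleanly separated was still listed as open in a recent review \cite{Sza25}. This Letter settles that question for independent QLVs. We prove that the golden rule gives one term of $\Gamma$ exactly, that a Rayleigh term of the same order accompanies it, and that there is no cross term.

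HRM models are usually treated in effective-medium approximations. They give $\Gamma=B\Omega^4$, with $B$ proportional to the variance of the elastic constants \cite{Sch07}. In simulations, the attenuation indeed follows the sample-to-sample variance of the shear modulus \cite{Kap21,Sza25}, and this relation is in current use \cite{Ler26}. Effective-medium theory also shows that a stiffness distribution reaching the threshold of local instability can produce an $\omega^4$ density of soft modes \cite{Shi20}. The closest rigorous work known to us is the kinetic limit for weak mass disorder \cite{Luk07}, where no scatterer is resonant.

In the soft-potential model, the QLVs have a density $g_{\rm V}\propto\omega^4$, and the golden rule gives $\Gamma\propto g_{\rm V}(\Omega)$ \cite{Buc92,Sch11}. Oscillator and elastic models have been compared in effective-medium theory \cite{Mau04}, and $\Gamma$ has been expressed through the eigenvectors of the Hessian \cite{Sza22}. The cross section of a single oscillator has both a resonance and a Rayleigh tail, so the two terms found below are familiar to first order in the concentration. What is new is the exact result at fixed concentration. It does not follow from a weak-scattering expansion, since a resonant QLV remains a strong scatterer however low its frequency.

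First consider the model. We take a periodic cubic lattice of ${\cal N}\to\infty$ sites, with unit spacing and unit mass. The displacement $u$ is expanded in three acoustic branches $b$, one longitudinal and two transverse, with stiffness $K=c_b^2p^2$ at wavevector $p$. Let $e_b$ be the symmetrized product of $p/|p|$ and the polarization vector. Symmetric tensors are treated as six-component vectors. The operator $D$ maps a tensor field $s$ to the mode amplitudes $-i\,e_b\cdot\hat s(p)/c_b$ inside a Debye sphere $|p|<k_{\rm D}\le\pi$, and to zero outside. Thus $D^\dagger K^{1/2}u$ is the strain. Each site $x$ carries an oscillator $\xi_x$ with a deformation potential tensor $\Lambda_x$, and
\begin{align}
H={}&\tfrac12|\dot u|^2+\tfrac12\big|K^{1/2}u-D(\Lambda\xi)\big|^2\nonumber\\
&+\tfrac12\sum_x\big(\mu_x\dot\xi_x^2+\omega_x^2\xi_x^2\big). \label{H}
\end{align}
The cross term is the usual bilinear coupling to strain. The elastic field dragged by an oscillator has the mass $\Lambda\cdot G_{\rm s}\Lambda$, where $G_{\rm s}$ is the on-site block of $D^\dagger K^{-1}D$. We normalize $\xi_x$ by $\mu_x+\Lambda_x\cdot G_{\rm s}\Lambda_x=1$, with $\mu_x\ge0$. Then $\omega_x$ is the QLV frequency and $\Lambda_x$ is bounded.

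All $\omega_x$ and $\Lambda_x$ are independent, with laws that do not depend on $x$. The law of $\Lambda$ is rotation invariant and otherwise arbitrary; $\Lambda=0$ describes an empty site. The frequencies have a probability density $g_{\rm V}$ that vanishes above some $\omega_0$ and obeys
\begin{equation}
|g_{\rm V}(\omega)-A\omega^4|\le C\omega^5. \label{gV}
\end{equation}
If every $\Lambda_x$ is a multiple of the unit tensor, the Debye sphere may be replaced by the whole Brillouin zone. The proof covers both cases.

The square in Eq.~(\ref{H}) includes a term that cancels the static elastic interaction between QLVs. For independent gapless modes this is forced by stability. A residual coupling $I_{xy}\xi_x\xi_y$, independent of the frequencies, would make $\omega_x^2\omega_y^2-I_{xy}^2$ negative for a finite fraction of pairs, which is the instability of Ref.~\cite{Gur03}. All dynamic interactions are retained.

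To state the result, write $\E$ for the disorder average and $m_k=\E\,\omega_x^{-k}$. The static compliance of a QLV is the $6\times6$ matrix $X=\Lambda\otimes\Lambda/\omega_x^2$, with mean $\bar X$. For an isotropic matrix such as $\bar X$, put $\bar X_b=e_b\cdot\bar Xe_b/c_b^4$. The sound velocities are given by $v_b^{-2}=c_b^{-2}+\bar X_b$. With $\langle\cdot\rangle$ the average over directions, define
\begin{align}
J&=\sum_b\frac{\langle e_b\otimes e_b\rangle}{4\pi c_b^4v_b},\qquad \Sigma=\E\,\Lambda\otimes\Lambda,\nonumber\\
Y&=m_4\Sigma-\bar XG_{\rm s}\bar X,\nonumber\\
S&=\tfrac{\pi}{2}A\Sigma+\E\,(X-\bar X)J(X-\bar X). \label{S}
\end{align}
The matrices $Y$ and $S$ are isotropic, $S\ge0$, and $J$ is positive definite. Let $\nu_q$ be the averaged distribution of eigenfrequencies $\omega$, weighted by the squared overlap of the modes with a plane wave of wavevector $q$ in branch $b$. This is the normalized Brillouin line. The limit ${\cal N}\to\infty$ is taken first, along any convergent subsequence. Define $\Omega\simeq v_bq$ by $q^2=\Omega^2/v_b^2+Y_b\Omega^4$.

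{\em As $q\to0$, the distribution of $(\omega-\Omega)/\Omega^4$ under $\nu_q$ converges weakly to a centered Lorentzian of full width $B_b=v_b^2S_b$.} Explicitly,
\begin{subequations}\label{main}
\begin{align}
\Gamma&=\big(B_b^{\rm res}+B_b^{\rm Ray}\big)\,\Omega^4,\\
B_b^{\rm res}&=\frac{\pi}{2}\,A\,\frac{v_b^2}{c_b^4}\,\E(e_b\cdot\Lambda)^2,\label{res}\\
B_b^{\rm Ray}&=\frac{v_b^2}{4\pi}\sum_{b'}\frac{\langle{\rm Var}\,s_{bb'}\rangle}{v_{b'}},\label{ray}
\end{align}
\end{subequations}
where $s_{bb'}=e_b\cdot Xe_{b'}/c_b^2c_{b'}^2$ and the average is over the outgoing direction.

The proof starts from the equations of motion at a complex squared frequency $z$. Put
$$\chi_x=(\omega_x^2-\mu_xz)^{-1},\qquad V_x=-z\chi_x\,\Lambda_x\otimes\Lambda_x .$$
Under a force $f$, the field $w=K^{1/2}u-D(\Lambda\xi)$ obeys $zu=K^{1/2}w-f$ and $\xi_x=\chi_x\Lambda_x\cdot(D^\dagger w)_x$. Hence $w=RK^{1/2}f$ with $R=(K-z+DVD^\dagger)^{-1}$, and
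\begin{equation}
\int\frac{d\nu_q(\omega)}{\omega^2-z}=\frac{c_b^2q^2\,\E(\phi,R\phi)-1}{z}. \label{St}
\end{equation}
Here $\phi$ is the plane wave of unit amplitude, and scalar products are taken per site. We set $z=\Omega^2+\Omega^5\zeta$ with fixed $\zeta$, and write $y={\rm Im}\,\zeta\ge1$ and $\eta={\rm Im}\,z=y\Omega^5$. We compare $R$ with
$$R_0=(K-z+D\sigma D^\dagger)^{-1},\quad\sigma=-z\bar X-\Omega^4Y-i\Omega^5S.$$
It suffices to show that, for all $y$ above some constant $C_0$,
\begin{equation}
\Delta\equiv\eta\,\big|\E(\phi,R\phi)-(\phi,R_0\phi)\big|\to0 \label{goal}
\end{equation}
as $\Omega\to0$. Indeed, $(\phi,R_0\phi)=-v_b^2/[c_b^2\Omega^5(\zeta+iB_b)]$. By Eq.~(\ref{St}), the Stieltjes transform of the law of $(\omega^2-\Omega^2)/\Omega^5$ then tends to $-1/(\zeta+iB_b)$ for $y>C_0$. Vitali's theorem extends the convergence to all $y>0$. This implies weak convergence to a Lorentzian of half width $B_b$, which is the claim.

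The reference medium is that of the coherent-potential approximation \cite{Tay67}, truncated at order $\Omega^5$. We correct it by self-avoiding scattering paths \cite{Twe64}. Long paths receive an extra damping, a device adapted from Refs.~\cite{Erd00,Luk07}. Below, $C$ denotes constants that depend only on the model once $\Omega$ is small enough. We write $|\cdot|$ for Euclidean norms and $\|Q\|^2=\E|Q|^2$. At fixed $\eta$, sums over wavevectors become integrals as ${\cal N}\to\infty$.

The first step concerns the propagators. Fix an integer $N$. Let $\eta_n=\eta$ for $n\le N$ and $\eta_n=2^{n-N}\eta$ for $n>N$. We stop at the last index $n_*$ with $\eta_n\le\Omega^4$, so that $n_*\sim\log_2(1/\Omega)$. Put $\delta_n=\eta_n-\eta$, $R_n=(R_0^{-1}-i\delta_n)^{-1}$, and $G_n=D^\dagger R_nD$. In Fourier space,
\begin{align*}
\hat G_n(p)&=\sum_b\frac{e_b\otimes e_b}{c_b^4\,(p^2-k_{bn}^2)},\\
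k_{bn}^2&=z/v_b^2+\Omega^4Y_b+i\Omega^5S_b+i\delta_n/c_b^2 .
\end{align*}
Radial integration gives, for the real-space kernel,
\begin{align}
&G_0(0)=G_{\rm s}+i\Omega J+O(\Omega^2),\nonumber\\
&|G_n(0)-G_0(0)|\le C\delta_n/\Omega,\nonumber\\
&\textstyle\sum_x|G_n(x)|^2\le C\Omega/\eta_n . \label{G}
\end{align}
We also need
\begin{equation}
\textstyle\sum_x|G_n(x)|^4\le C. \label{G4}
\end{equation}
The integral over a sphere $|p|=r$ of $e^{ipx}$ times the angular factor is a finite sum of spherical Bessel functions. It is bounded by $Cr^2/(1+r|x|)$, whose $\ell^4$ norm is at most $Cr^{5/4}$. Since $\int_0^\pi r^{5/4}dr/|r^2-k_{bn}^2|$ is bounded, Eq.~(\ref{G4}) follows. The corners of the zone, when present, add a bounded symbol, whose kernel lies in $\ell^2\subset\ell^4$.

The second step concerns one site. Write $G=G_0(0)$, $U=V-\sigma$, and $\tilde G=(1-G\sigma)^{-1}G$. The scattering matrix $\hat t=U(1+GU)^{-1}$ is
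\begin{align*}
\hat t&=(1-\sigma G)^{-1}({\cal T}-\sigma+\sigma G\sigma)(1-G\sigma)^{-1},\\
{\cal T}&=V(1+\tilde GV)^{-1}=-z\,\Lambda\otimes\Lambda/(\omega_x^2-z'),
\end{align*}
where, by Eq.~(\ref{G}),
$$z'=z(\mu+\Lambda\cdot\tilde G\Lambda)=z\big[1+i\Omega\Lambda\cdot J\Lambda+O(\Omega^2|\Lambda|^2)\big].$$
Thus ${\rm Im}\,z'\ge(\eta+\Omega^3|\Lambda|^2)/C$. Averaging over $\omega_x$ gives
\begin{align*}
\int\frac{g_{\rm V}\,d\omega}{\omega^2-z'}&=m_2+z'm_4+z'^2\int_0^\infty\frac{\omega^{-4}g_{\rm V}\,d\omega}{\omega^2-z'}\\
&=m_2+z'm_4+\frac{i\pi}{2}A\Omega^3+O(\Omega^4\ln\Omega),
\end{align*}
where Eq.~(\ref{gV}) was used to replace $\omega^{-4}g_{\rm V}$ by $A$. It follows that, up to $O(\Omega^6\ln\Omega)$,
$$\E{\cal T}=-z\bar X-\Omega^4m_4\Sigma-i\Omega^5\big(\tfrac\pi2A\Sigma+\E\,XJX\big).$$
By Eq.~(\ref{S}), this equals $\sigma-\sigma G\sigma$ to the same accuracy. Hence $\tau=\E\hat t=O(\Omega^6\ln\Omega)$. The centered matrix $t=\hat t-\tau$ obeys
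\begin{equation}
|t|\le\frac{C\Omega^2}{|\omega_x^2-{\rm Re}\,z'|+\Omega^3}. \label{t}
\end{equation}
The variable $\lambda=\omega_x^2$ has a density at most $C\lambda^{3/2}$. Therefore $\theta\equiv\|t\|^2\le C\Omega^4$.

The third step constructs an approximation to $R\phi$. Let $w_0=R_0\phi$ and $F^0=D^\dagger w_0$, so that $|F^0_x|\le C/\eta$. For $n\ge1$, define
\begin{multline}
F^n_x=(-1)^n\sum G_n(x-x_n)\,t_{x_n}\cdots\\
\cdots t_{x_2}G_1(x_2-x_1)\,t_{x_1}F^0_{x_1}, \label{F}
\end{multline}
where $x_1,\dots,x_n$ are distinct and different from $x$. Thus $F^n_x$ is independent of the oscillator at $x$. Let $Z^n_x$ be the same sum over distinct sites, with $x_j=x$ for some $j<n$. The fields $w_n=-R_nD(tF^{n-1})$ have zero mean and satisfy
$$(D^\dagger w_n)_x=-G_n(0)\,t_xF^{n-1}_x+F^n_x+Z^n_x .$$
Now use $R^{-1}=R_0^{-1}+DUD^\dagger$ and $(1+UG)\hat t=U$. One finds the exact identity
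\begin{align}
R^{-1}&\sum_{n=0}^{n_*}w_n=\phi+r,\qquad r=i\sum_{n>N}\delta_nw_n+D\rho,\nonumber\\
\rho_x={}&\sum_{n=1}^{n_*}\big\{\tau+U_xG\tau-U_x[G_n(0)-G]\,t_x\big\}F_x^{n-1}\nonumber\\
&+U_xF_x^{n_*}+\sum_{n=2}^{n_*}U_xZ_x^n . \label{r}
\end{align}
Consequently, $\Delta=\eta\,|\E(\psi,r)|$ with $\psi=R^\dagger\phi$.

The fourth step bounds the path sums. Consider a sum over distinct sites of a tensor kernel $\Phi(x_1,\dots,x_n)$ contracted with $t_{x_1}\otimes\cdots\otimes t_{x_n}$. Different sets of sites give orthogonal terms, because the $t_x$ are independent and centered. Applying Schwarz's inequality to each set, the mean square is at most
\begin{equation}
\theta^n\,n!\sum_{x_1,\dots,x_n}|{\rm Sym}\,\Phi|^2 . \label{sym}
\end{equation}
Here Sym averages over permutations of the sites together with their tensor indices. The restrictions on the sites are symmetric, so they could be dropped in this upper bound.

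For Eq.~(\ref{F}), let $\kappa_j$ be the momentum transferred at $x_j$, and $p_j=q+\kappa_1+\dots+\kappa_j$. The Fourier transform of $\Phi$ is bounded by $C^{n+1}\eta^{-1}\prod_jh_j(p_j)$, with $h_j(p)=\sum_b|p^2-k_{bj}^2|^{-1}$ and $\int h_j^2\le C\Omega/\eta_j$. The same bound holds for $w_n(x)$. Equation (\ref{sym}) therefore gives, for a constant $C_0\ge1$,
\begin{align}
&\|F_x^n\|^2+\|w_n(x)\|^2\le C\eta^{-2}P_n\Pi_n,\nonumber\\
&P_n=\prod_{j=1}^n\frac{C_0\Omega^5}{\eta_j},\quad P_{N+m}=\frac{(C_0/y)^{N+m}}{2^{m(m+1)/2}} . \label{P}
\end{align}
The factor $\Pi_n$ is the sum, over permutations of the $\kappa_j$, of the overlaps between the normalized function $\prod_jh_j(p_j)$ and its permuted copy. Clearly $\Pi_n\le n!$.

Moreover, $\Pi_n\to1$ as $\Omega\to0$ at fixed $n$. Under the normalized weight $\prod_jh_j^2$, the vectors $p_j/\Omega$ are independent and concentrate isotropically on the spheres of radii $1/v_b$. For a permutation other than the identity, some permuted partial sum $p'_j$ involves a set of transfers other than $\{\kappa_1,\dots,\kappa_j\}$. Since $\kappa_i=p_i-p_{i-1}$, this $p'_j$ contains at least two of $p_1,\dots,p_n$ with coefficients $\pm1$. The sum of two independent vectors uniform on spheres has a density. Hence the event that $p'_j/\Omega$ lies within $\epsilon$ of the spheres has vanishing weight when $\Omega\to0$ and then $\epsilon\to0$. Its complement has vanishing weight for the permuted copy. Schwarz's inequality, applied separately on the event and on its complement, shows that the overlap tends to zero.

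The paths in $Z_x^n$ contain $t_x$ once, so $|Z_x^n|\le|t_x|\sum_{j<n}|Q_{nj}|$, with $Q_{nj}$ independent of the oscillator at $x$. The kernel of $Q_{nj}$ has $n-1$ free sites. It consists of a chain ending at $x$ and a loop through $x$ made of $G_j,\dots,G_n$. In the loop, Young's inequality lets us use Eq.~(\ref{G4}) for the last two propagators and Eq.~(\ref{G}) for the others. One factor $\theta$ is left over, and Eq.~(\ref{sym}) gives
\begin{equation}
\|Q_{nj}\|^2\le C\eta^{-2}\,\Omega^4\,n!\,P_{n-2}. \label{Q}
\end{equation}

The fifth step controls the exact field $\psi$, including at resonant sites. Put $\Psi=D^\dagger\psi$ and $\xi_x=\chi_x^*\Lambda_x\cdot\Psi_x$. Since ${\rm Im}(z\chi_x)=\eta\,\omega_x^2|\chi_x|^2$, the imaginary part of $(\psi,\phi)$ gives the energy bound
\begin{equation}
\E(\psi,\psi)+\E\,\omega_x^2|\xi_x|^2\le\eta^{-2}. \label{en}
\end{equation}
In particular $\|\Psi_x\|\le C/\eta$. We claim that for any $Q$ independent of the oscillator at $x$,
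\begin{subequations}\label{av}
\begin{align}
\E\,|U_x^\dagger\Psi_x|\,|Q|&\le C\Omega^2\eta^{-1}\|Q\|,\label{ava}\\
\E\,|U_x^\dagger\Psi_x|\,|t_x|\,|Q|&\le C\Omega^{13/4}\eta^{-1}\|Q\|.\label{avb}
\end{align}
\end{subequations}
We have $|U_x^\dagger\Psi_x|\le C\Omega^2(|\xi_x|+|\Psi_x|)$, and the terms in $|\Psi_x|$ obey both bounds by Schwarz's inequality. For the terms in $|\xi_x|$, we average over $\lambda=\omega_x^2$ with everything else fixed, as in Wegner's estimate \cite{Weg81}. Let ${\cal E}^2=\E_\lambda\,\lambda|\xi_x|^2$, so that $\|{\cal E}\|\le1/\eta$. Then $\E_\lambda|\xi_x|\le m_2^{1/2}{\cal E}$, which proves Eq.~(\ref{ava}). Equation (\ref{avb}) follows in the same way from
\begin{equation}
\E_\lambda\,|\xi_x|\,|t_x|\le C\Omega^{5/4}{\cal E}. \label{key}
\end{equation}

To prove Eq.~(\ref{key}), note that $V_x$ has rank one. Hence $\xi_x=a/(\lambda-\lambda_*)$, with complex $a$ and $\lambda_*$ independent of $\lambda$. If $|\lambda_*|\ge2\omega_0^2$, then $|\xi_x|$ varies by at most a factor 3. In that case $|\xi_x|\le C{\cal E}$, and $\E_\lambda|t_x|\le C\Omega^2$ suffices. Otherwise $|a|\le C{\cal E}$, and we split the range of $\lambda$ in three parts, using Eq.~(\ref{t}) in each.

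(i) Outside the window $|\lambda-{\rm Re}\,z'|<\Omega^2/2$, the average of $|t_x|^2/\lambda$ is at most $C\Omega^3$. Schwarz's inequality gives a contribution $C\Omega^{3/2}{\cal E}$.

(ii) Inside the window, the density of $\lambda$ is at most $C\Omega^3$, and $|t_x|^2/\lambda\le C\Omega^{-4}$. The part with $|\lambda-\lambda_*|<\Omega^{7/2}$ thus contributes $C\Omega^{5/4}{\cal E}$, again by Schwarz's inequality.

(iii) In the rest of the window, $|\xi_x|\le C{\cal E}\Omega^{-7/2}$, while $|t_x|$ averages to at most $C\Omega^5|\ln\Omega|$. The contribution is $C\Omega^{3/2}|\ln\Omega|\,{\cal E}$. This proves Eq.~(\ref{key}).

It remains to collect the terms of Eq.~(\ref{r}). By Eq.~(\ref{P}), the series $\sum_nn2^n(n!\,P_{n-2})^{1/2}$ converges for fixed $N$ and $y$, and it dominates all sums over $n$. The terms containing $\tau$ contribute $O(\Omega\ln\Omega)$ to $\Delta$, by Eqs.~(\ref{en}) and (\ref{ava}). Those containing $G_n(0)-G$ contribute $O(\Omega^{9/4})$, by Eqs.~(\ref{G}) and (\ref{avb}). The returning paths $Z^n$ contribute $O(\Omega^{13/4}\Omega^2/\eta)=O(\Omega^{1/4})$, by Eqs.~(\ref{Q}) and (\ref{avb}). The term in $F^{n_*}$ vanishes faster than any power of $\Omega$, by Eqs.~(\ref{P}) and (\ref{ava}). Only the extra damping is left, and it contributes at most
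$$C\sum_{m\ge1}2^m\big(P_{N+m}\Pi_{N+m}\big)^{1/2}.$$
Dominated convergence replaces $\Pi_{N+m}$ by 1 as $\Omega\to0$. For $y>C_0$ we obtain $\limsup\Delta\le C(C_0/y)^{N/2}$. Since $N$ is arbitrary, Eq.~(\ref{goal}) follows and the proof is complete.

We now compare Eqs.~(\ref{main}) with the two earlier predictions. Equation (\ref{res}) is the golden-rule width $\pi g_{\rm V}(\Omega)\tilde\Lambda_b^2/2v_b^2$, with the screened coupling $\tilde\Lambda_b^2=(v_b/c_b)^4\,\E(e_b\cdot\Lambda)^2$. This is the term used in Ref.~\cite{Ruf08}, and multiple scattering leaves its form intact. It cannot stand alone, however. Let $\bar B$ denote the average of $B_b$ with the Debye weights $v_b^{-3}$, and let $A_{\rm D}=\sum_bv_b^{-3}/2\pi^2$ be the Debye level. Then $A_{\rm D}\bar B=(2/\pi)\,{\rm tr}\,JS$. With $\gamma=\Lambda\cdot J\Lambda$, this reads
\begin{align*}
A_{\rm D}\bar B^{\rm res}&=A\,\E\gamma,\\
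A_{\rm D}\bar B^{\rm Ray}&=\frac2\pi\big[m_4\,\E\gamma^2-m_2^2\,{\rm tr}(J\Sigma J\Sigma)\big].
\end{align*}
Since ${\rm tr}(J\Sigma J\Sigma)\le(\E\gamma)^2\le\E\gamma^2$, we find for $A>0$
\begin{equation}
\bar B^{\rm Ray}\ge\frac2\pi\,(m_4-m_2^2)\,A_{\rm D}\Big(\frac{\bar B^{\rm res}}{A}\Big)^2 . \label{low}
\end{equation}
Equality holds when $\Lambda$ is a fixed multiple of the unit tensor. The moment $m_4=\int g_{\rm V}\,\omega^{-4}d\omega$ is large when there is a low-lying boson peak, so that peak itself forces a Rayleigh term.

For a rough estimate, suppose that $g_{\rm V}=A\omega^4$ up to $\Omega_{\rm BP}$, where it is $\alpha$ times the Debye density, and neglect $m_2^2$. Define a Ioffe-Regel frequency by $\bar B^{\rm res}\Omega_{\rm IR}^3=1/\pi$. Equation (\ref{low}) then puts $\bar B^{\rm Ray}/\bar B^{\rm res}$ above $(2/\pi^2\alpha)(\Omega_{\rm BP}/\Omega_{\rm IR})^3$. Taking $\Omega_{\rm IR}\approx\Omega_{\rm BP}$ and the values of $\alpha$ in Ref.~\cite{Ruf08}, this is about 4\% for silica and 17\% for glycerol.

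A second consequence concerns the variance law. The static response of the model is exactly $K^{-1/2}(1+DXD^\dagger)K^{-1/2}$. Hence ${\rm Var}\,s_{bb'}$ is ${\cal N}$ times the sample-to-sample variance of the static compliance, and Eq.~(\ref{ray}) is the variance law with its exact constant. It depends on $g_{\rm V}$ only through $m_2$ and $m_4$. Now replace $g_{\rm V}$ by $A'\omega^4$ below a small frequency $\epsilon$, with any $A'\ge0$. The normalization, $m_2$, and $m_4$ change by $O(\epsilon)$. All three can be restored by a small change at higher frequencies, on a set where $g_{\rm V}$ is bounded below, because $1$, $\omega^{-2}$, and $\omega^{-4}$ are linearly independent there. Thus, for any branch coupled to the QLVs, {\em $B_b$ takes every value in $[B_b^{\rm Ray},\infty)$ among solids with the same velocities, the same dispersion coefficient $Y$, and the same static covariance}. The variance gives a sharp lower bound on the attenuation, but does not determine it. This is compatible with the correlations seen in simulations \cite{Kap21,Sza25}, as both terms tend to grow with the number of soft modes.

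Finally, the model contains a class of HRM. Take $\mu_x=0$, let $\Lambda$ be a fixed multiple of the unit tensor, and use the whole zone. Centers of dilatation have no static interaction in a medium of uniform shear modulus \cite{Hil63}, so Eq.~(\ref{H}) is then local in the strain. Eliminating the massless $\xi_x$ leaves a purely elastic solid, with uniform shear modulus and independent longitudinal moduli $M_x$ given by
$$\frac1{M_x}=\frac1{c_{\rm L}^2}+\frac1{I\omega_x^2},\qquad I=\int_{\rm zone}\frac{d^3p}{(2\pi)^3p^2}.$$
Any distribution of $M_x>0$ with bounded support and density $a_0M^{3/2}+O(M^2)$ arises in this way, by choosing $c_{\rm L}^2$ above its support. It corresponds to $A=2a_0I^{5/2}$. With $v_{\rm L}^{-2}=\E M^{-1}$, Eqs.~(\ref{main}) become
\begin{equation}
\Gamma=\Big[\pi a_0I^{3/2}v_{\rm L}^2+\frac{v_{\rm L}}{4\pi}\,{\rm Var}\,M^{-1}\Big]\Omega^4 .
\end{equation}
This solid is stable in every realization and has no additional degrees of freedom. It nevertheless shows resonant absorption, which the Born approximation misses entirely.

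In conclusion, for independent QLVs the resonant and Rayleigh laws are two additive terms of one exact linewidth. The Rayleigh term is set by the variance of the local compliance, and the resonant one by the amplitude of its power-law tail. An attenuation in excess of the variance law therefore signals regions close to local instability, whether or not they are described as non-acoustic oscillators. The result is harmonic and asymptotic in frequency. It does not give the lineshape at the Ioffe-Regel crossover. Nor does it cover correlated QLVs, or shear disorder with uncompensated static interactions as in Ref.~\cite{Sch07}. In computer glasses, $A$, the deformation potentials, and the static variances can be measured separately, so that Eqs.~(\ref{main}) can be tested there without adjustable parameters.

\end{document}
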